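\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate{label=(\roman{enumi})}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\V}{\mathcal V}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{The leading constant of the coding radius\\ in the finitary isomorphism theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gabor proved that aperiodic Markov shifts $X,Y$ of equal entropy are finitarily isomorphic with coding radius tails $O(n^{-1/2}\log^{O(1)}n)$. We remove the logarithmic factor and find the constant that replaces it. Let $\sigma_X^2,\sigma_Y^2$ be the informational variances, and put
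\[
\kappa=\frac{|\sigma_X-\sigma_Y|}{\sqrt{2\pi}\,\lambda_Y},
\]
where $\lambda_Y$ is a combinatorial constant, equal to the logarithm of the alphabet size when $Y$ is i.i.d. For every $\epsilon>0$ we construct a finitary isomorphism with $\PP[R_\phi>n]\le(\kappa+\epsilon)n^{-1/2}$ for large $n$, whose inverse satisfies the analogous bound. No finitary factor map has a constant below $\kappa/2$. The distance our map reads into the future has exponential tails, and among maps with negligible anticipation the constant $\kappa$ is exactly optimal.
\end{abstract}

Let $\phi$ be a stationary map that carries a process $X\sim(A^\Z,\mu)$ to a process $Y\sim(B^\Z,\nu)$. We say that $x_J$ \emph{determines} $\phi(x)_i$ if $\phi(\cdot)_i$ is a.s.\ constant on the cylinder $[x_J]$. A \emph{window} for $\phi$ is a pair of measurable functions $R^-,R^+:A^\Z\to\{0,1,\dots\}$ such that a.s.
\[
x_{[-R^-(x),\,R^+(x)]}\ \text{ determines }\ \phi(x)_0 .
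\]
We call $R^-$ the \emph{memory} and $R^+$ the \emph{anticipation}. The map is \emph{finitary} if it has a window. Its \emph{coding radius} $R_\phi$ is the least $r$ for which $x_{[-r,r]}$ determines $\phi(x)_0$, so that $R_\phi\le\max(R^-,R^+)$. A \emph{finitary isomorphism} is a finitary map with a finitary inverse.

Me\v salkin \cite{Me} found the first examples between distinct i.i.d.\ processes, and his coding radii have tails of order $n^{-1/2}$. Keane and Smorodinsky showed that equal entropy suffices for finitary isomorphism, first for i.i.d.\ processes \cite{KS1} and then for aperiodic Markov shifts \cite{KS2}. Spinka \cite{Sp} gives a recent proof for countable state chains with exponential return times, without tail estimates.

The work of Parry \cite{Pa} and Schmidt \cite{Sc} rules out finite expected coding radii in general. Harvey and Peres \cite{HP} found an obstruction already at the half moment (see \cite{G2} for $\Z^d$). It involves the \emph{informational variance}
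\[
\sigma_X^2=\lim_{n}\frac1n\operatorname{Var}\bigl(-\log\mu[X_{[1,n]}]\bigr).
\]
For i.i.d.\ processes of equal entropy and any finitary factor map, they proved that
\begin{equation}\label{eq:HP}
\liminf_n\frac{\EE[R_\phi\wedge n]}{\sqrt n}\ \ge\ \frac{|\sigma_X-\sigma_Y|}{2\sqrt{2\pi}\,\max_b\log(1/\PP[Y_0=b])},
\end{equation}
and they gave a version for Markov chains. In the other direction, Gabor \cite{G1} constructed an isomorphism between any two aperiodic Markov shifts of equal entropy with
\[
\PP[R_\phi>n],\ \PP[R_{\phi^{-1}}>n]=O(n^{-1/2}\log^{O(1)}n).
\]
This is the best general upper bound we know of in the literature. It settles the exponent, and leaves open the exact order and the constant.

To state our result we need one more quantity. Let $G$ be the $0$--$1$ matrix of allowed transitions of $Y$. A gap of $j$ sites between the symbols $b$ and $b'$ can be filled in $(G^{j+1})_{bb'}$ ways. Put
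\[
\lambda_Y=\sup_{j\ge1}\ \max_{b,b'}\ \frac1j\log (G^{j+1})_{bb'},
\qquad
\kappa(X,Y)=\frac{|\sigma_X-\sigma_Y|}{\sqrt{2\pi}\,\lambda_Y}.
\]
Logarithms are natural, and all symbols have positive probability. One has $h(Y)\le\lambda_Y\le\log|B|$, with $\lambda_Y=\log|B|$ when $Y$ is i.i.d. Both $\sigma$ and $\lambda$ are unchanged by time reversal.

\begin{thm}\label{thm:main}
Let $X,Y$ be finite alphabet aperiodic Markov shifts of the same entropy $h>0$. For every $\epsilon>0$ there is a finitary isomorphism $\phi$ from $X$ to $Y$ with
\begin{align*}
\limsup_n\sqrt n\,\PP[R_\phi>n]&\le\kappa(X,Y)+\epsilon,\\
\limsup_n\sqrt n\,\PP[R_{\phi^{-1}}>n]&\le\kappa(Y,X)+\epsilon .
\end{align*}
More precisely, $\phi$ has a window whose memory satisfies the first bound and whose anticipation has exponential tails. The same holds for $\phi^{-1}$ and the second bound, with memory and anticipation exchanged.
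\end{thm}

\begin{thm}\label{thm:lower}
Let $X,Y$ be as above, let $\kappa=\kappa(X,Y)$, and let $\phi$ be any finitary factor map from $X$ to $Y$.
\begin{enumerate}
\item $\liminf_n n^{-1/2}\EE[R_\phi\wedge n]\ge\kappa$. Hence $\limsup_n\sqrt n\,\PP[R_\phi>n]\ge\kappa/2$.
\item If $(R^-,R^+)$ is a window for $\phi$ with $\PP[R^+>n]=o(n^{-1/2})$, then $\liminf_n n^{-1/2}\EE[R^-\wedge n]\ge2\kappa$. Hence $\limsup_n\sqrt n\,\PP[R^->n]\ge\kappa$.
\end{enumerate}
\end{thm}

Thus for codes with negligible anticipation the infimum of the possible constants is exactly $\kappa$. For unrestricted codes it lies in $[\kappa/2,\kappa]$, for every pair $X,Y$. Part (i) improves the constant in \eqref{eq:HP} by a factor of at least two.

Theorem \ref{thm:main} says something new even about Me\v salkin's pair, which has marginals $(\frac12,\frac18,\frac18,\frac18,\frac18)$ and $(\frac14,\frac14,\frac14,\frac14)$. His code has $\PP[R_\phi>n]\sim(2\pi n)^{-1/2}$ (see \cite{HP}), whereas $\kappa=\frac12(2\pi)^{-1/2}$.

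We do not determine where in $[\kappa/2,\kappa]$ the unrestricted optimum lies, nor whether one can take $\epsilon=0$. In particular, when $\sigma_X=\sigma_Y$ the theorem gives only an arbitrarily small constant.

\subsubsection*{Proof outline of Theorem \ref{thm:main}}

We cut the two processes into blocks of length about $L$, and keep a number $\gamma\in[0,1)$ which serves as a stack of digits. A block $w$ of $X$ is \emph{pushed} by mapping $[0,1)$ affinely onto an interval of length $p(w)$, the probability of $w$. A block $v$ of $Y$ is then \emph{popped} by finding which interval of a second partition, with lengths $q(v)$, contains the result, and stretching that interval back to $[0,1)$. The height of the stack changes by $\log(q(v)/p(w))$.

Someone who reads $X$ from time $0$ on misses only the digits that were on the stack at time $0$. The amount of these consumed by time $n$ is the depth of the minimum of the height. Two choices now produce $\kappa$.
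\begin{itemize}
\item We sort both partitions by information. The height then behaves like a random walk with standard deviation close to $|\sigma_X-\sigma_Y|$ per site, so its minimum has expected depth about $|\sigma_X-\sigma_Y|\sqrt{2n/\pi}$.
\item We break ties so that neighboring blocks differ only in certain rare patterns, which store almost $\lambda_Y$ units of information per variable letter.
\end{itemize}
About $2\kappa\sqrt n$ letters in $[0,n]$ therefore remain unknown.

Three points need care. First, the block boundaries must be recoverable from either process. We let the stack take part in choosing them, and force a boundary at every marker. Second, the increments of the height have long range dependence through the stack. We control it with a forward and a backward martingale. Third, the interval of possible values of $\gamma$ may straddle an endpoint of the second partition while the stack is high. A mass transport argument shows that this costs a negligible amount.

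Several ingredients are borrowed. A stack of bits underlies Me\v salkin's code, and markers go back to Keane and Smorodinsky. The push and pop operations are those of arithmetic coding, as in the interval algorithm \cite{HH} and asymmetric numeral systems \cite{Du}. Nested intervals were used for finitary factors with an entropy gap in \cite{HHPR}, and randomized thinning of renewal times in \cite{AS,Sp}. The forward--backward decomposition is due to Lyons and Zheng \cite{LZ}. The lower bound refines the comparison of cylinder probabilities in \cite{HP}.

\subsubsection*{Organization of the paper}

Section \ref{sec:tiles} cuts a Markov chain into blocks with a prescribed length law. Section \ref{sec:joining} joins the two processes through the stack and estimates its height. Section \ref{sec:decoding} shows that each process is a finitary function of the other. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}, which is independent of the preceding sections, and Theorem \ref{thm:main} in Section \ref{sec:main}.

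\section{Markers and tiles}\label{sec:tiles}

\subsection{Definitions and two lemmas}

A \emph{path} $w=w_0\cdots w_\ell$ of $X$ is a word with allowed transitions. Its length is $|w|=\ell$, its \emph{weight} $p(w)$ is the product of its transition probabilities, and its centered information is
\[
I(w)=-\log p(w)-h|w|=O(|w|).
\]
For paths of $Y$ we write $q$ for the weight, and again $I$ for the centered information. A \emph{loop} at $a$ is a path that starts and ends at $a$. It is an \emph{excursion} if it has no other visit to $a$.

We use the following standard facts about finite aperiodic chains, valid from any initial state. The chain converges to equilibrium exponentially fast. The sequence $I(X_{[0,n]})$ satisfies the invariance principle with variance $\sigma_X^2$, and
\begin{equation}\label{eq:azuma}
\PP\bigl[|I(X_{[0,n]})|>t\bigr]\le Ce^{-ct^2/n}.
\end{equation}
The centered information of a random excursion has mean zero, and it vanishes identically if $\sigma_X=0$. Since $h>0$, there is $c_1>0$ such that
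\begin{equation}\label{eq:small}
p(w)\le Ce^{-c_1|w|}\qquad\text{for all paths }w.
\end{equation}
We fix one $c_1$ that works for $X$, $Y$ and their time reversals.

The $k$-stringing $X^{(k)}=(X_{[n,n+k-1]})_n$ is an aperiodic Markov chain with the same $h$ and $\sigma$, and it satisfies \eqref{eq:small} with the same constants. We call the first entry of one of its states the \emph{letter} of that state.

\begin{lem}\label{lem:prep}
Let $0<\lambda_X'<\lambda_X$. For large $k$, the chain $X^{(k)}$ has a state $a$ and a set of paths $\mathcal S$ with the following properties.
\begin{enumerate}
\item The probability $\pi_m$ that an excursion from $a$ has length at least $m$ satisfies $\pi_m\ge e^{-c_1m/10}$ for all large $m$.
\item $\mathcal S$ consists of $N\ge2$ paths with the same length, weight and endpoints. Their letters agree outside a set of $j_0$ positions, where $\log N\ge\lambda_X'j_0$.
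\end{enumerate}
\end{lem}

\begin{proof}
(i) Take any state $a$. Let $s_t$ be the stationary probability of avoiding $a$ at times $1,\dots,t$, with $s_t=1$ for $t\le0$. Only one path of length $k$ can lead from a given state to $a$, so $s_{t-1}-s_t\le\theta s_{t-k}$ with $\theta=Ce^{-c_1k}$. Suppose $4k\theta\le1$. Then $s_t\ge(1-2\theta)s_{t-1}$ for all $t$ by induction, because the induction hypothesis gives $s_{t-k}\le2s_{t-1}$. Decomposing by the last visit to $a$, and using that expected hitting times are bounded, we get
\[
(1-2\theta)^m\le s_m\le\sum_{j>m}\pi_j\le C_k\pi_m .
\]
This proves (i) for large $k$.

(ii) Choose a gap of $j$ sites, between two given symbols of $X$, that has $F>e^{\lambda_X'j}$ fillings. Take an allowed word that contains $rF$ disjoint copies of this gap with its two end symbols, and has at least $k$ further symbols at either end. Fill the gaps in all ways that use each filling exactly $r$ times. The resulting paths of $X^{(k)}$ have equal weights and endpoints. Here $j_0=rFj$ and $N=(rF)!/(r!)^F=F^{rF(1-o(1))}$, so a large $r$ works.
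\end{proof}

Both properties pass to the time reversal. Until the end of Section \ref{sec:decoding}, the symbols $X$ and $Y$ denote the stringings given by this lemma, for fixed $\lambda_X'<\lambda_X$ and $\lambda_Y'<\lambda_Y$. Their distinguished states are $a$ and $b$.

The construction depends on a large integer $m$, and we put $L=m^4$. Constants $c,C>0$ do not depend on $m$, and Landau symbols refer to $m\to\infty$ unless stated otherwise. Define a law $g$ for block lengths through its hazard rates:
\[
\rho_\ell=\begin{cases}0&\ell<m\\ L^{-10}&m\le\ell<L\\ 1/m&\ell\ge L\end{cases}
\qquad
\bar g_\ell=\prod_{j\le\ell}(1-\rho_j),\qquad g_\ell=\rho_\ell\,\bar g_{\ell-1}.
\]
Under $g$, the length is less than $L$ with probability at most $L^{-9}$, and $\|\ell-L\|_4=O(m)$.

A time $t$ is a \emph{marker} of a path $x$ if $x_t=a$ and $x_i\ne a$ for $t-m<i<t$. Let $Z$ be the chain $X$ started at $Z_0=a$, and let $T\ge m$ be its first positive marker.

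\begin{lem}[Tiling lemma]\label{lem:tiles}
For large $m$ there are stopping times $(\tau_\gamma)_{\gamma\in[0,1)}$ of $Z$, with $m\le\tau_\gamma\le T$ and $Z_{\tau_\gamma}=a$, that have the following properties. We write $\tau=\tau_\gamma$ when $\gamma$ is uniform and independent of $Z$.
\begin{enumerate}
\item For each loop $w$ at $a$, the set $\Gamma_w$ of those $\gamma$ for which $\tau_\gamma=|w|$ on paths beginning with $w$ is a half-open interval, possibly empty.
\item $\tau$ has law $g$.
\item The event $\mathcal E$ that $\tau_\gamma$ depends on $\gamma$ satisfies $\EE[T^2;\mathcal E]=O(e^{-cm})$.
\item $I(Z_{[0,\tau]})/\sqrt L$ has bounded fourth moment. For $\ell$ outside a set of $g$-measure $o(1)$, its conditional law given $\tau=\ell$ is within L\'evy distance $o(1)$ of $\mathcal N(0,\sigma_X^2)$.
\end{enumerate}
\end{lem}

\begin{defn}
A \emph{tile} is a loop $w$ with $\Gamma_w\neq\emptyset$. It is \emph{full} if $\Gamma_w=[0,1)$.
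\end{defn}

The path $Z$ begins with at most $T$ tiles, each of length at most $T$. If one of them is not full, then $\mathcal E$ occurs. So the lemma gives
\begin{gather}
\sum_wp(w)\one_{\Gamma_w}(\gamma)=1\ \text{ for all }\gamma,\qquad \sum_{|w|=\ell}p(w)|\Gamma_w|=g_\ell,\label{eq:mass}\\
\sum_{w\text{ not full}}p(w)|w|=O(e^{-cm}).\label{eq:notfull}
\end{gather}

\subsection{Construction of the stopping times}

Order the words of $m$ symbols that end in $a$. Put first the \emph{marker words}, those with no other $a$. Order the pairs (word, $\gamma$) lexicographically. For each $\ell\ge m$ we choose a set
\[
\mathcal I_\ell=\{(z,\gamma):\ z<z_\ell,\ \text{ or }z=z_\ell\text{ and }\gamma<r_\ell\},
\]
where $z_\ell$ is not a marker word and $r_\ell\in[0,1]$. Then we put
\[
\tau_\gamma=\min\{\ell\ge m:(Z_{(\ell-m,\ell]},\gamma)\in\mathcal I_\ell\}.
\]

Suppose the sets with index less than $\ell$ have been chosen so that $\PP[\tau>j]=\bar g_j$ for all $j<\ell$. As $\mathcal I_\ell$ grows, $\PP[\tau=\ell]$ grows continuously. When $\mathcal I_\ell$ contains only the marker words, this probability is at most
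\[
Ce^{-cm}\,\bar g_{\ell-m}\le3Ce^{-cm}\,\bar g_{\ell-1}<g_\ell .
\]
Choose $n_1$ and $c_0>0$ such that from every state the chain is at $a$ after $n_1$ steps with probability at least $c_0$. When $\mathcal I_\ell$ contains all pairs, the probability is
\[
\PP[\tau\ge\ell,\,Z_\ell=a]\ge c_0\bar g_{\ell-n_1}-(\bar g_{\ell-n_1}-\bar g_{\ell-1})\ge\Bigl(c_0-\frac{n_1}m\Bigr)\bar g_{\ell-n_1}>g_\ell .
\]
We can therefore choose $\mathcal I_\ell$ with $\PP[\tau=\ell]=g_\ell$.

\subsection{Proof of Lemma \ref{lem:tiles}}

Every $\mathcal I_\ell$ contains the marker words, so $\tau_\gamma\le T$. Along a given path, the set of $\gamma$ that have not stopped by time $\ell$ has the form $[r,1)$, with $r$ nondecreasing in $\ell$. This gives (i), and (ii) holds by construction.

From any state, a marker occurs within $2m$ steps with probability at least $c\pi_m$: the chain reaches $a$, starts an excursion of length at least $m$, and finishes it in bounded expected time after the $m$-th step. Hence $\|T\|_4\le Cm/\pi_m$. On $\mathcal E$ there is some $\ell\le T$ with $Z_{(\ell-m,\ell]}=z_\ell$. By \eqref{eq:small},
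\[
\PP[\mathcal E]\le\sum_{\ell\ge m}\PP[T>\ell-m]\,Ce^{-c_1m}=Ce^{-c_1m}\,\EE T .
\]
The Cauchy--Schwarz inequality and Lemma \ref{lem:prep}(i) now give
\[
\EE[T^2;\mathcal E]\le C(m/\pi_m)^{5/2}e^{-c_1m/2}\le Cm^{5/2}e^{-c_1m/4},
\]
which is (iii).

For (iv), let $\xi=I(Z_{[0,L-2m]})$. Then
\[
\|I(Z_{[0,\tau]})-\xi\|_4\le C\|\tau-L+2m\|_4=O(m)=o(\sqrt L).
\]
Together with \eqref{eq:azuma} this bounds the fourth moment. Outside an event of probability $L^{-9}$, the time $\tau$ is the first $\ell\ge L$ with $(Z_{(\ell-m,\ell]},\gamma)\in\mathcal I_\ell$, which is a function of $\gamma$ and $Z_{(L-m,\infty)}$. Since the chain mixes across the gap of length $m$, the law of $(\tau,\xi)$ is within $o(1)$ in total variation of the product of its marginals. Now (iv) follows from the central limit theorem for $\xi$.\qed

\section{Joining the two processes}\label{sec:joining}

In this section and the next we assume $\sigma_X+\sigma_Y>0$. We fix $\eta\in(0,1)$, on which constants may depend, and put
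\[
\delta_\eta^2=e^{-\eta}(\sigma_X-\sigma_Y)^2+(1-e^{-\eta})(\sigma_X+\sigma_Y)^2 .
\]

\subsection{Construction of the joining}

Apply the tiling lemma to $X$ and to the time reversal of $Y$. We denote the tiles of $X$ by $w$, with intervals $\Gamma_w$. We denote the tiles of the reversal of $Y$ by $v$, with intervals $\Gamma_v'$. Written backwards, $v$ is a loop of $Y$ of the same weight $q(v)$.

Let $n_0$ be the length of the paths in $\mathcal S$. A \emph{slot} of a tile $w$ is a segment $w_{[in_0,(i+1)n_0]}$ that belongs to $\mathcal S$. Replacing its content by another member of $\mathcal S$ does not change the length, the weight, or the positions of the slots. Two tiles belong to the same \emph{$i$-group} if they differ only in the contents of their first $i$ slots (all their slots, if there are fewer). The partitions into $i$-groups become coarser as $i$ grows. The letters of the tiles in one $i$-group agree outside $ij_0$ positions. We use the same terms for the tiles $v$.

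Divide $[0,1)$ into half-open intervals $\Delta_\ell$ of lengths $g_\ell$. By \eqref{eq:mass} we can subdivide each $\Delta_\ell$ in two ways: into intervals $U_w$ of length $p(w)|\Gamma_w|$, and into intervals $U_v'$ of length $q(v)|\Gamma'_v|$, indexed by the tiles of length $\ell$. In both subdivisions we list the tiles by increasing $I$, and break ties so that every group is consecutive. For $L\le\ell<L+\eta m$ we then reverse the order of the second list. This keeps the height from degenerating when $\sigma_X=\sigma_Y$.

Define $\alpha,\beta:[0,1)\to[0,1)$ by the increasing affine bijections
\[
\alpha_w:U_w\to\Gamma_w,\qquad\beta_v:U_v'\to\Gamma_v' .
\]
Their slopes are $1/p(w)$ and $1/q(v)$, so $\alpha$ and $\beta$ preserve Lebesgue measure by \eqref{eq:mass}. For $u\in U_w\cap U'_v$ put
\[
\ell(u)=|w|=|v|,\qquad D(u)=\log\frac{q(v)}{p(w)}=I(w)-I(v).
\]
Fix $C_0$ with $|D|\le C_0\ell$. We regard functions of $u$ as random variables under Lebesgue measure. Let $\osc_w$ be the oscillation of $D$ on $U_w$. Since $D$ is monotone on $U_w$, this is also its total variation there.

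\begin{lem}\label{lem:D}
We have $\EE D=0$, $\ \EE D^2/\EE\ell\to\delta_\eta^2$, and $\PP[D\le-cm^2]\ge c$. Moreover,
\begin{equation}\label{eq:osc}
\sum_wp(w)\osc_w=O(e^{-cm}).
\end{equation}
\end{lem}

\begin{proof}
A tile is a concatenation of excursions whose number is a stopping time of finite mean. Wald's identity gives $\EE I(w)=\EE I(v)=0$.

The relative position $y$ of $u$ in $\Delta_{\ell(u)}$ is uniform and independent of $\ell(u)$. Given the length, $I(w)$ is its own quantile function evaluated at $y$. The same is true of $I(v)$, with $1-y$ in place of $y$ for the reversed lengths. These lengths have $g$-measure tending to $1-e^{-\eta}$. By Lemma \ref{lem:tiles}(iv), $D/\sqrt L$ converges in law and in second moment to $(\sigma_X-\chi\sigma_Y)\mathcal N$. Here $\mathcal N$ is standard normal, and $\chi$ is an independent sign with $\PP[\chi=1]=e^{-\eta}$. As $\sqrt L=m^2$ and $\EE\ell\sim L$, the second and third assertions follow.

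Finally, $I(v)$ is monotone on $\Delta_\ell$ and of size $O(\ell)$, so $\sum_{|w|=\ell}\osc_w\le C\ell$. Now use \eqref{eq:small} and sum over $\ell\ge m$.
\end{proof}

Let $(u_k)_{k\in\Z}$ be the stationary Markov chain with uniform marginals in which
\[
\gamma_k:=\beta(u_{k-1})=\alpha(u_k),
\]
and in which $(u_j)_{j<k}$ and $(u_j)_{j\ge k}$ are conditionally independent given $\gamma_k$. It exists because $\alpha$ and $\beta$ both preserve Lebesgue measure. Write $w_k,v_k$ for the tiles of $u_k$, and for $k\ge0$ put
\[
t_k=\sum_{0\le j<k}\ell(u_j),\qquad H_k=\sum_{0\le j<k}D(u_j).
\]
We call $H_k$ the \emph{height}.

Given $(u_j)_{j<k}$, the tile $w_k$ equals $w$ with probability $p(w)\one_{\Gamma_w}(\gamma_k)$. This is the law of $Z$ stopped at $\tau_{\gamma_k}$. By the strong Markov property,
\begin{equation}\label{eq:markov}
\text{given }(u_j)_{j<k},\text{ the concatenation }w_kw_{k+1}\cdots\text{ has the law of }Z.
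\end{equation}

Concatenate the tiles $w_k$ into one sequence, and the tiles $v_k$, each written backwards, into another. Block $k$ occupies the sites $(t_k,t_{k+1}]$ in both. We make this pair of sequences stationary in the usual way: bias the law by $\ell(u_0)$, and put the origin uniformly in block $0$. After block $0$ the first sequence is still distributed as $Z$, so it converges to equilibrium. Being stationary, it has the law of $X$. Reading backwards, we see in the same way that the second sequence has the law of $Y$. From now on $(X,Y)$ denotes this joining. Since $\tau_\gamma\le T$,
\begin{equation}\label{eq:marker}
\text{every marker of $X$ is a block boundary.}
\end{equation}

Reversing time and exchanging $X$ with $Y$ gives a construction of the same kind, with $\alpha$ and $\beta$ exchanged and $D$ replaced by $-D$. The only difference is which of the two lists was reversed, and this affects none of our arguments.

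\subsection{The height of the stack}

We write $\V(f)$ for the total variation of a function on an interval. If $f:[0,1)\to\mathbb R$ has mean zero, then $\sup|f|\le\V(f)$.

\begin{lem}\label{lem:BV}
For large $m$, every $f:[0,1)\to\mathbb R$ of bounded variation and mean zero satisfies
\[
\Bigl\|\max_{k\le K}\Bigl|\sum_{0\le j<k}f(\gamma_j)\Bigr|\,\Bigr\|_2\le C\,\V(f)\sqrt K\qquad(K\ge1).
\]
Moreover, the chain $(u_k)$ is ergodic.
\end{lem}

\begin{proof}
Call a full tile $w$ \emph{wide} if $q(v)\le p(w)/12$ whenever $U'_v$ meets $U_w$. Let $\mathcal W$ be the union of the intervals $U_w$ of the wide tiles. A point $u$ with $D(u)\le-cm^2$ lies in $\mathcal W$ unless its tile $w$ is not full or has $\osc_w>1$. Hence $|\mathcal W|\ge c$, by Lemma \ref{lem:D} and \eqref{eq:notfull}. Put
\[
\theta_f=\frac1{|\mathcal W|}\sum_{w\text{ wide}}f_w,\qquad f_w=\one_{U_w}\cdot(f\circ\alpha).
\]
Wide tiles are full, so $\EE[\theta_f\mid\alpha]=f\circ\alpha$. On the other hand $\EE[\theta_f\mid\beta]=(Sf)\circ\beta$, where
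\[
Sf(\gamma)=\sum_vq(v)\one_{\Gamma'_v}(\gamma)\,\theta_f(\beta_v^{-1}\gamma).
\]
The function $Sf$ has mean zero. We have $\V(f_w)\le3\V(f)$, and $f_w$ vanishes on $U'_v$ unless $q(v)\le p(w)/12$. Therefore
\begin{align*}
\V(Sf)&\le\frac1{|\mathcal W|}\sum_{w\text{ wide}}\ \sum_vq(v)\,\V(f_w|_{U_v'})+2\sup|\theta_f|\sum_{v\text{ not full}}q(v)\\
&\le\frac1{|\mathcal W|}\sum_{w\text{ wide}}\frac{p(w)}{12}\cdot3\V(f)+O(e^{-cm})\V(f)\ \le\ \frac12\V(f).
\end{align*}
So the functions $F=\sum_{i\ge0}S^if$ and $\Theta=\sum_{i\ge0}\theta_{S^if}$ are bounded by $C\V(f)$. They satisfy
\[
\EE[\Theta\mid\alpha]=F\circ\alpha,\qquad\EE[\Theta\mid\beta]=(F-f)\circ\beta .
\]
Now write
\[
f(\gamma_{j+1})=\bigl[F(\gamma_j)-\Theta(u_j)\bigr]+\bigl[\Theta(u_j)-(F-f)(\gamma_{j+1})\bigr]+\bigl[F(\gamma_{j+1})-F(\gamma_j)\bigr].
\]
The first bracket is a martingale difference for the filtration $\sigma(u_i:i\le j)$. The second is a martingale difference in reversed time, for $\sigma(u_i:i\ge j)$. The third telescopes. Doob's inequality gives the stated bound.

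A bounded shift-invariant random variable $\Psi$ is measurable, up to null sets, with respect to both $(u_j)_{j<0}$ and $(u_j)_{j\ge0}$. It is therefore a function of $\gamma_0$. For every $f$ as above,
\[
\EE[\Psi f(\gamma_0)]=\EE\Bigl[\Psi\cdot\frac1K\sum_{0\le j<K}f(\gamma_j)\Bigr]\xrightarrow[K\to\infty]{}0 .
\]
Hence $\Psi$ is constant.
\end{proof}

\begin{prop}\label{prop:height}
$\displaystyle\limsup_{n\to\infty}\frac1{\sqrt n}\,\EE\max_{k\ge0:\ t_k\le n}(-H_k)\le\sqrt{2/\pi}\;\delta_\eta+o(1)$.
\end{prop}

\begin{proof}
Let
\[
f(\gamma)=\EE[D\mid\alpha=\gamma]=\sum_wp(w)\one_{\Gamma_w}(\gamma)D(\alpha_w^{-1}\gamma).
\]
This function has mean zero, and by \eqref{eq:osc} and \eqref{eq:notfull},
\[
\V(f)\le\sum_wp(w)\osc_w+2C_0\sum_{w\text{ not full}}p(w)|w|=O(e^{-cm}).
\]
The variables $D(u_j)-f(\gamma_j)$ are stationary ergodic martingale differences, of variance at most $\EE D^2$. Such a sequence satisfies the invariance principle \cite[Theorem 18.3]{Bi}, and by Doob's inequality the expectation of its normalized maximum converges as well. The maximum of standard Brownian motion on $[0,1]$ has mean $\sqrt{2/\pi}$. Adding the bound of Lemma \ref{lem:BV}, we get
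\[
\limsup_{K\to\infty}K^{-1/2}\,\EE\max_{k\le K}(-H_k)\le\sqrt{2/\pi}\,\|D\|_2+O(e^{-cm}).
\]
For fixed $m$, the same decomposition shows that $n^{-1/2}\max_{k\le n}|H_k|$ is bounded in $L^2$.

Take $K=\lceil(1+\theta)n/\EE\ell\rceil$ with $\theta>0$. By the ergodic theorem, $\PP[t_K\le n]\to0$ as $n\to\infty$. Since $t_k\ge k$, the Cauchy--Schwarz inequality shows that this event contributes a negligible amount to the expectation in the proposition. Let $\theta\to0$ and apply Lemma \ref{lem:D}.
\end{proof}

\section{Decoding}\label{sec:decoding}

In this section $N$ and $j_0$ are the numbers given by Lemma \ref{lem:prep} for $Y$.

\subsection{Construction of the decoder}

Suppose we know where block $0$ begins, and we can read $X$ from there on, but we do not know $\gamma_0$. A \emph{run} is the following procedure.

Put $J_0=[0,1)$. At step $k$ we know where block $k$ begins, and we know an interval $J_k$ that contains $\gamma_k$. Read $X$ from the beginning of block $k$ until $\tau_\gamma$ stops for some $\gamma\in J_k$. Let $w$ be the tile that was read.
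\begin{enumerate}[label=(\Alph*)]
\item If $J_k\not\subset\Gamma_w$, output nothing more. End the run at the first marker after the beginning of block $k$.
\end{enumerate}
Otherwise $w_k=w$, and $u_k$ lies in the interval $\tilde J=\alpha_w^{-1}(J_k)$.
\begin{enumerate}[label=(\Alph*),start=2]
\item If $\tilde J\subset U_v'$ for some $v$, and $|\beta(\tilde J)|<e^{-m}$, output the letters of $v$. Put $J_{k+1}=\beta(\tilde J)$ and go to step $k+1$.
\item In the remaining case, output those letters of the block on which all tiles $v$ with $U_v'\cap\tilde J\ne\emptyset$ agree. End the run at the end of $w$.
\end{enumerate}

A run depends only on the path of $X$, and all its outputs are correct letters of $Y$. It ends at a stopping time of that path, and this time is a block boundary by \eqref{eq:marker}. If the run reaches step $k$, then
\begin{equation}\label{eq:reach}
|J_k|=e^{-H_k},\qquad\text{and}\qquad H_j>m\ \text{ for }1\le j\le k .
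\end{equation}

A run ends a.s. Otherwise, by ergodicity, a set of indices of positive density would have the property that all later heights are larger by more than $m$. This contradicts $H_k/k\to0$.

\subsection{Properties of a run}

Let $\zeta$ be the number of sites covered by the run whose letters are not output. Let $H^*=-\log|J_k|$ be the height at its last step $k$. Let $\ell^*$ be the number of sites from the beginning of block $k$ to the end of the run.

\begin{defn}
A run is \emph{clean} if it ends by (C), and the tiles $v$ with $U'_v\cap\tilde J\neq\emptyset$ have a common weight $q$ such that
\begin{itemize}
\item the number $d=\log(|\tilde J|/q)$ lies in $[-m,2m^{5/2}]$, and
\item these tiles belong to one $i$-group, where $i=\lceil(d+m)/\log N\rceil$.
\end{itemize}
For a run that is not clean we put $d=-H^*-C_0\ell^*$. We call $d$ the \emph{drop} of the run.
\end{defn}

The drop is a function of the path that was read. For a clean run it equals $-H_{k+1}$. So in all cases
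\begin{equation}\label{eq:drop}
d\le2m^{5/2},\qquad d\le-(\text{the height at the end of the run}).
\end{equation}
Since $\log N\ge\lambda'_Yj_0$, we also have
\begin{equation}\label{eq:cost}
\zeta\le\frac{d+m}{\lambda_Y'}+j_0\ \text{ for a clean run},\qquad\zeta\le\ell^*\ \text{ for every run}.
\end{equation}

Call a point $u\in U_w\cap U'_v$ \emph{regular} if it satisfies the following two conditions.
\begin{enumerate}
\item $L\le\ell(u)\le2L$, both $|I(w)|$ and $|I(v)|$ are at most $m^{5/2}$, and $v$ has at least $m^3$ slots.
\item For every $0\le i\le m^3$, the point $u$ is at distance more than $e^{-m}N^iq(v)$ from both ends of the interval occupied by the $i$-group of $v$.
\end{enumerate}

\begin{lem}\label{lem:regular}
For large $m$, the irregular points have measure at most $L^{-8}$. If a run ends by (C) at step $k$, with $u_k$ regular and $H_{k+1}\le m$, then it is clean.
\end{lem}

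\begin{proof}
Each of $w,v$ is an initial segment of a Markov path. The first $L$ steps of such a path contain at least $cL$ slots, except with probability $O(e^{-cL})$. Using also the law $g$ and \eqref{eq:azuma}, we see that (i) fails with probability at most $L^{-9}+O(e^{-cm})$.

Fix $i$ and $\ell$. An $i$-group of tiles of length $\ell$ with at least $i$ slots lies in a set of $N^i$ paths from $b$, all of weight $q(v)$, obtained by filling the first $i$ slots in every way. Different groups give disjoint sets. So the sum of $N^iq(v)$ over these groups is at most $1$. It follows that the points satisfying (i) but not (ii) have measure at most $2e^{-m}\cdot2L(m^3+1)$. This proves the first assertion.

For the second, put $d=\log(|\tilde J|/q(v_k))=-H_k-D(u_k)$. This lies in $[-m,2m^{5/2}]$, because $H_{k+1}\le m$ and $H_k\ge0$. Hence $i=\lceil(d+m)/\log N\rceil\le m^3$, and $|\tilde J|\le e^{-m}N^iq(v_k)$. As $u_k\in\tilde J$, condition (ii) shows that $\tilde J$ lies in the interval of the $i$-group of $v_k$.
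\end{proof}

The next lemma is the mass transport step.

\begin{lem}\label{lem:unclean}
$\EE[H^*+\ell^*;\ \text{the run is not clean}]=o(1)$.
\end{lem}

\begin{proof}
Start a run at every block $j\le0$. Let $\mathcal H\subset[0,\infty)$ be the set of numbers $\sum_{j\le i<0}D(u_i)$, taken over those $j$ whose run reaches block $0$. By \eqref{eq:reach}, the numbers that come from two different $j$ differ by more than $m$. Write $\omega_k=(u_j)_{j\ge k}$. By stationarity, every $F\ge0$ satisfies
\begin{equation}\label{eq:transport}
\EE\sum_{k\ge0}\one\{\text{the run from $0$ reaches step }k\}\,F(\omega_k,H_k)=\EE\sum_{z\in\mathcal H}F(\omega_0,z).
\end{equation}
To bound the right side we use only the spacing of $\mathcal H$, so no independence between $\mathcal H$ and $\omega_0$ is needed. Let $k$ be the last step of a run that is not clean, and let $z=H_k$. There are three cases.

\smallskip
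\textbf{Case 1.} The run ends by (A). Then the path from block $k$ on belongs to $\mathcal E$, and $\ell^*$ is its first marker $T$. The intervals $\Gamma_w$ of the tiles with which this path begins partition $[0,1)$, with at most $T$ division points. One of these points is within $e^{-z}$ of $\gamma_k$. By \eqref{eq:markov}, the path is independent of the uniform variable $\gamma_k$. Each interval $[im,(i+1)m)$ contains at most one point of $\mathcal H$. So by \eqref{eq:transport} this case contributes at most
\[
\sum_{i\ge0}\EE\bigl[((i+1)m+T)\cdot2Te^{-im};\ \mathcal E\bigr]\le Cm\,\EE[T^2;\mathcal E]=o(1).
\]

\textbf{Case 2.} The run ends by (C), and $z'=z+D(u_k)>m$. Put $v=v_k$, so that $|\tilde J|=e^{-z'}q(v)$. As (B) does not apply, $\tilde J\not\subset U'_v$. Hence $u_k$ is within $e^{-z'}q(v)$ of an end of $U'_v$. Also $z+\ell^*\le z'+C|v|$. In \eqref{eq:transport}, each interval $(im,(i+1)m]$ contains at most one value of $z'$. So this case contributes at most
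\[
\sum_{i\ge1}\sum_v2e^{-im}q(v)\bigl((i+1)m+C|v|\bigr)=O(Le^{-m}).
\]
Here we used $|v|\ge m$ and $\sum_vq(v)|v|\le\EE\ell+O(e^{-cm})$, which follows from \eqref{eq:notfull}.

\smallskip
\textbf{Case 3.} The run ends by (C), and $z+D(u_k)\le m$. By Lemma \ref{lem:regular}, $u_k$ is irregular. Also $z+\ell^*\le C\ell(u_k)$, so at most $C\ell$ points of $\mathcal H$ are relevant in \eqref{eq:transport}. This case contributes at most
\[
C\,\EE[\ell^2;\ u\text{ irregular}]\le C\|\ell\|_4^2\,L^{-4}=o(1).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:run}
For large $m$, the drop is integrable, $\EE d>0$, and
\[
\EE\zeta\le(1+o(1))\,\EE d/\lambda_Y' .
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:unclean}, $d$ is integrable and $\EE d=\EE[d;\text{clean}]+o(1)$. With probability at least $c$, the tile $w_0$ is full, $u_0$ is regular, and $D(u_0)\le-cm^2$. On this event the run ends by (C) at step $0$, and it is clean with $d\ge cm^2$. Every clean run has $d\ge-m$. Hence $\EE d\ge c'm^2$ for large $m$. On the other hand, \eqref{eq:cost} and Lemma \ref{lem:unclean} give $\EE\zeta\le\EE d/\lambda'_Y+O(m)$.
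\end{proof}

\subsection{The window}

\begin{prop}\label{prop:window}
For large $m$, the letters of $Y$ are a.s.\ equal to $\phi(X)$ for a finitary map $\phi$. This map has a window in which $R^+$ has exponential tails and
\[
\limsup_{n\to\infty}\frac{\EE[R^-\wedge n]}{\sqrt n}\le\sqrt{\frac2\pi}\,\frac{\delta_\eta}{\lambda'_Y}+o(1).
\]
\end{prop}

\begin{proof}
Consider first the chain $(u_k)$, with block $0$ beginning at time $0$. Perform runs one after another, each starting where the previous one ended. By \eqref{eq:markov} and the strong Markov property, the pieces of path that they read are i.i.d. Let $\zeta_i,d_i$ belong to the $i$-th run, and let $\mathcal R_n$ be the number of runs that start in $[0,n]$. This is a bounded stopping time for the sequence of runs.

By \eqref{eq:drop}, the sum $d_1+\dots+d_{\mathcal R_n-1}$ is at most minus the height at which the last of these runs starts. So Wald's identity gives
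\[
\EE\mathcal R_n\cdot\EE d\le\EE\max_{k\ge0:\ t_k\le n}(-H_k)+2m^{5/2}.
\]
By Wald's identity again, the expected number of letters in $[1,n]$ that are not output is at most $\EE\mathcal R_n\cdot\EE\zeta$. Propositions \ref{prop:height} and \ref{prop:run} yield
\begin{equation}\label{eq:count}
\limsup_{n\to\infty}\frac{\EE\mathcal R_n\cdot\EE\zeta}{\sqrt n}\le\sqrt{\frac2\pi}\,\frac{\delta_\eta}{\lambda'_Y}+o(1).
\end{equation}
These expectations depend only on the law of the path that is read.

Now pass to the stationary joining. Let $\mathcal D_t$ be the decoder that reads $X_{[t,\infty)}$, waits for the first marker at or after $t+m$, and then performs successive runs. Its outputs are a.s.\ correct, by \eqref{eq:marker}. Let $R^+$ be the first nonnegative marker of $X$, which has exponential tails. If $\mathcal D_t$ outputs the letter at $0$, it does so without reading past $R^+$. Let $R^-$ be the least $j\ge0$ for which $\mathcal D_{-j}$ outputs that letter. By stationarity,
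\[
\EE[R^-\wedge n]=\sum_{j=0}^{n-1}\PP[R^->j]\le\sum_{j=0}^{n-1}\PP[\mathcal D_0\text{ does not output the letter at }j].
\]
The waiting time of $\mathcal D_0$ has finite mean, and after it the path of $X$ has the law of $Z$. So the right side is at most $\EE\mathcal R_n\cdot\EE\zeta$ plus a constant independent of $n$.

The stated bound now follows from \eqref{eq:count}. In particular $R^-<\infty$ a.s. Hence the letter of $Y$ at $0$ is a function of $X$, and $X_{[-R^-,R^+]}$ determines it.
\end{proof}

\section{The lower bound}\label{sec:lower}

From here on $X$ and $Y$ are the original processes, with transition matrices $P$ and $Q$. In this section $\phi$ is any finitary factor map with a window $(R^-,R^+)$, and $Y=\phi(X)$. We write $R_i^\pm$ for the window at site $i$. For a finite interval $J$, let $\mathcal U(J)$ be the set of $i\in J$ such that $X_J$ does not determine $Y_i$, and put
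\[
\xi(J)=\sum_{i\in J}\bigl(\log P(X_{i-1},X_i)-\log Q(Y_{i-1},Y_i)\bigr).
\]

\begin{lem}\label{lem:count}
$\PP[\xi(J)>\lambda_Y|\mathcal U(J)|+t]\le Ce^{-t}$, uniformly in $J$ and $t\ge0$.
\end{lem}

\begin{proof}
The set $\mathcal U(J)$ is a function of $X_J$. A maximal interval of $j$ undetermined sites has at most $e^{\lambda_Yj}$ fillings once its two neighbors are given. Only the two neighbors of $J$ itself may be unknown. So, given $X_J=x$, the word $Y_J$ has at most $|B|^2e^{\lambda_Y|\mathcal U(J)|}$ possible values.

Up to a bounded error, $\xi(J)=\log\mu[X_J]-\log\nu[Y_J]$. Hence a pair of words $(x,y)$ that occurs in the event of the lemma has probability at most
\[
\nu[y]\le C\mu[x]\,e^{-\lambda_Y|\mathcal U(J)|-t}.
\]
Sum over the possible $y$, and then over $x$.
\end{proof}

We apply this lemma to a nested family of intervals, so that each site is charged only once for its window.

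\begin{prop}\label{prop:lower}
Let $W$ be a standard Brownian motion. For every integer $K\ge1$,
\[
\liminf_{n\to\infty}\frac{\EE[\max(R^-,KR^+)\wedge n]}{\sqrt n}\ge\frac{|\sigma_X-\sigma_Y|}{\lambda_Y}\ \EE\max_{0\le j\le K}W_{j/K}.
\]
\end{prop}

\begin{proof}
By monotonicity we may assume that $n=Kr$ with $r$ an integer. For $0\le s<n^2$, let $j(s)$ be the least $j\in\{0,\dots,K\}$ that maximizes $\xi((s,s+jr])$. Define
\[
f=\sum_{0\le s<n^2}\one_{(s,\,s+j(s)r]} .
\]
This function is supported in $[1,n^2+n]$. At each point at most one of the intervals begins, and at most $K$ of them end. So
\[
0\le f\le n,\qquad-K\le f(i+1)-f(i)\le1 .
\]
Let $\mathcal J$ be the list of all maximal intervals of all the level sets $\{f\ge y\}$, $y=1,2,\dots$, counted with multiplicity. Its size is the total upward variation of $f$, which is at most $n^2$. Since $f=\sum_{J\in\mathcal J}\one_J$,
\[
\sum_s\max_{0\le j\le K}\xi((s,s+jr])=\sum_{J\in\mathcal J}\xi(J)\le\lambda_Y\sum_{J\in\mathcal J}|\mathcal U(J)|+n^2\,\Xi .
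\]
Here $\Xi$ is the maximum of $(\xi(J)-\lambda_Y|\mathcal U(J)|)^+$ over all intervals $J\subset[1,n^2+n]$. By Lemma \ref{lem:count} and a union bound, $\EE\Xi=O(\log n)$ as $n\to\infty$.

A site $i\in J$ belongs to $\mathcal U(J)$ only if its window leaves $J$. The number of $J\in\mathcal J$ for which this happens is
\[
f(i)-\min_{[i-R_i^-,\,i+R_i^+]}f\ \le\ \max(R_i^-,KR_i^+)\wedge n .
\]
Take expectations and divide by $n^2$. This gives
\begin{equation}\label{eq:lower}
\EE\max_{0\le j\le K}\xi((0,jr])\le\lambda_Y\Bigl(1+\frac1n\Bigr)\EE[\max(R^-,KR^+)\wedge n]+O(\log n).
\end{equation}

Write $a_j=I(X_{[0,jr]})$ and $b_j=I(Y_{[0,jr]})$. Since the entropies agree, $\xi((0,jr])=b_j-a_j$. Now
\[
\max_j(b_j-a_j)\ge\max_jb_j-\max_ja_j,\qquad\max_j(b_j-a_j)\ge\max_j(-a_j)-\max_j(-b_j).
\]
Each maximum on the right involves only one of the two processes. By the invariance principle and \eqref{eq:azuma}, its expectation divided by $\sqrt n$ tends to $\EE\max_jW_{j/K}$ times the corresponding $\sigma$. Use the first inequality if $\sigma_Y\ge\sigma_X$ and the second otherwise, and insert the result in \eqref{eq:lower}.
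\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For (i), take $K=1$ and $R^-=R^+=R_\phi$, and note that $\EE\max(0,W_1)=1/\sqrt{2\pi}$.

For (ii), the hypothesis gives $n^{-1/2}\EE[KR^+\wedge n]\to0$ for each $K$. So the bound of Proposition \ref{prop:lower} holds for $\EE[R^-\wedge n]$. As $K\to\infty$, the quantity $\EE\max_jW_{j/K}$ tends to $2/\sqrt{2\pi}$.

The statements about tails follow from $\EE[R\wedge n]=\sum_{j<n}\PP[R>j]$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Suppose first that $\sigma_X=\sigma_Y=0$. Then every loop of length $\ell$ has weight $e^{-h\ell}$, so each process is the measure of maximal entropy of its support. The supports are mixing shifts of finite type with equal topological entropy. By the theorem of Adler and Marcus (\cite{AM}; see \cite[Sections 9.1 and 9.3]{LM}), two such shifts are factors of a common irreducible shift of finite type, through codes that are one-to-one on doubly transitive points. These codes carry the measure of maximal entropy to the measures of maximal entropy. Each code has a magic word, and the image between two occurrences of that word determines the preimage there, up to bounded margins. The resulting isomorphism and its inverse have coding radii with exponential tails, which proves the theorem in this case.

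Now let $\sigma_X+\sigma_Y>0$, and take the joining of Section \ref{sec:joining}. By Proposition \ref{prop:window}, we have $Y=\phi(X)$ a.s.\ for a finitary map $\phi$. Passing from the $k$-stringing back to $X$ enlarges the window by at most $k$. The same proposition, applied to the time-reversed construction, shows that $X$ is a.s.\ a finitary function of $Y$ in this joining. Hence $\phi$ is a finitary isomorphism.

Write $\kappa=\kappa(X,Y)$ and fix $\theta>0$. Take $\lambda'_X,\lambda'_Y$ close to $\lambda_X,\lambda_Y$, then $\eta$ small, and then $m$ large. Since $\delta_\eta\to|\sigma_X-\sigma_Y|$ as $\eta\to0$, Proposition \ref{prop:window} gives the last of the following inequalities:
\[
2\kappa\le\liminf_n\frac{\EE[R^-\wedge n]}{\sqrt n}\le\limsup_n\frac{\EE[R^-\wedge n]}{\sqrt n}\le2\kappa+\theta .
\]
The first is Theorem \ref{thm:lower}(ii), which applies because $R^+$ has exponential tails.

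These two bounds control the tail itself. For $0<t<1$,
\[
(n-\lfloor tn\rfloor)\,\PP[R^->n]\le\EE[R^-\wedge n]-\EE[R^-\wedge\lfloor tn\rfloor],
\]
and therefore
\[
\limsup_n\sqrt n\,\PP[R^->n]\le\frac{2\kappa+\theta-2\kappa\sqrt t}{1-t}=\frac{2\kappa}{1+\sqrt t}+\frac\theta{1-t}.
\]
If $t$ is chosen close to $1$ and $\theta$ is then chosen small, the right side is at most $\kappa+\epsilon$. Since $R_\phi\le\max(R^-,R^+)$, the same bound holds for $R_\phi$.

The time-reversed argument applies to $\phi^{-1}$, with the same choice of parameters once they are close enough to their limits. It gives the constant $\kappa(Y,X)+\epsilon$, with memory and anticipation exchanged.\qed

\end{document}
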